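\documentclass[manuscript,screen,nonacm]{acmart}

\usepackage{mathtools}
\usepackage{mathpartir}

\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\fc}{fc}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\qd}{\mathfrak{D}}
\newcommand{\qt}{\mathfrak{T}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\tg}{{:}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\go}[2]{\xrightarrow{#1}_{#2}}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\sats}{\sim_{s}}
\newcommand{\labs}{\sim_{l}}
\newcommand{\grds}{\sim_{g}}

\begin{document}

\title{A Short Proof of Full Abstraction for Quantum Processes with Physically Admissible Schedulers}
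\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum protocol can be verified by showing that no observer distinguishes it from its specification.
For the process calculus lqCCS, Ceragioli, Gadducci, Lomurno and Tedeschi remove the quantification over observers with a full abstraction theorem: scheduled saturated bisimilarity on probability distributions coincides with a labelled bisimilarity on distributions weighted by density operators.
Their proof goes through a third bisimilarity, up-to techniques, and lemmas for renaming tags and cancelling contexts.

We prove the same theorem without any of these.
Scheduled transitions are linear maps, so they can be applied to the difference of two systems.
Both bisimilarities say that this difference has trace zero after every sequence of transitions and operations on the environment.
The proof consists of an expansion law for parallel composition and a sequential observer that carries out a given sequence.
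The indistinguishability of equivalent mixtures and the characterization by ground bisimilarity follow as corollaries.
\end{abstract}

\keywords{Quantum Process Calculi, Full Abstraction, Schedulers, Weighted Automata.}

\maketitle

\section{Introduction}

Quantum communication protocols combine measurements and entanglement with the usual features of concurrent systems: message passing, parallelism and choice.
Process calculi describe all of these in one language, and they reduce the correctness of a protocol to its equivalence with a specification.
Such an equivalence should be justified by what observers can detect, yet it should be provable without examining every observer.
A full abstraction theorem reconciles the two demands.

Ceragioli, Gadducci, Lomurno and Tedeschi~\cite{source} establish a theorem of this kind for lqCCS, a linearly typed quantum extension of CCS\@.
In their semantics a scheduler selects an action by its syntactic tag, and all the branches of a distribution must follow the same selection.
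This prevents choices from depending on the state of unmeasured qubits.
They define a saturated bisimilarity $\sats$, which places probability distributions of configurations in arbitrary parallel contexts, and a labelled bisimilarity $\labs$, which compares processes weighted by density operators and mentions no context.
Their main theorem is
\[
  1\bullet\conf{\rho,P}\ \sats\ 1\bullet\conf{\sigma,Q}
  \qquad\text{if and only if}\qquad
  \rho\bullet P\ \labs\ \sigma\bullet Q .
\]

The proof in~\cite{source} uses more than thirty auxiliary statements, spread over five appendices.
It first validates bisimulation up to linear and contextual closure, and deduces that mixtures with the same density operator are bisimilar.
It then shows that $\sats$ is invariant under renaming of tags, and that certain residues of a context can be cancelled.
With these tools it equates $\sats$ with an auxiliary probabilistic labelled bisimilarity.
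Finally, it connects the latter to $\labs$ by two translations that are mutually inverse up to bisimilarity.

We give a direct proof, which studies one vector in place of a pair of distributions.
Once the scheduler and the action are fixed, a transition is a linear map, and so is an operation on the qubits of the environment.
We call both kinds of map \emph{probes}, and we call a vector \emph{null} if it has trace zero after every word of probes.
Almost by definition, two systems are labelled bisimilar exactly when their difference is null.
The same holds for saturated bisimilarity, for two reasons:
$(i)$ a step of a system in a context is a finite sum of probes of the system, so contexts preserve null vectors;
and $(ii)$ every word of probes is carried out by a single sequential context.
Each point takes one induction on words.

\paragraph*{Synopsis}
Section~\ref{sec:preview} illustrates the argument, and Section~\ref{sec:back} fixes notation.
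Section~\ref{sec:calc} recalls the calculus and its two bisimilarities.
Section~\ref{sec:main} proves full abstraction and draws its consequences.
Section~\ref{sec:rel} discusses earlier work, and Section~\ref{sec:conc} concludes.
Two short appendices contain a routine induction on the transition rules and the proof of the last corollary.

\paragraph*{Remark}
The calculus, the theorem and its corollaries are due to~\cite{source}; our contribution is the proof, which assumes no result of that paper.
We do reuse its case analysis of parallel composition, and we adapt its one-step contexts.
Representing an equivalence by a subspace of differences is a standard idea for weighted automata~\cite{boreale,bbbrs}.

\section{Preview of the Proof}\label{sec:preview}

We use two examples adapted from~\cite{source}.
The first shows how a pair of systems becomes a vector.
A configuration $\conf{\rho,P}$ that occurs with probability $p$ is recorded as the process $P$ with weight $p\rho$, and weights of the same process are added.

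\begin{example}
Run a process $P$ on a qubit drawn uniformly from $\{|0\rangle,|1\rangle\}$, or on one drawn uniformly from $\{|+\rangle,|-\rangle\}$.
Both systems are recorded as $\frac12 I\bullet P$.
Their difference is the zero vector, which is null, so our characterization makes them bisimilar with no further argument.
\end{example}

The second example shows how a word becomes an observer.

\begin{example}
Let $P$ receive a qubit on $c$, measure it in the computational basis, and send the outcome on $d$.
Let $Q$ do the same in the Hadamard basis.
Suppose the environment holds one qubit $q$ in state $\frac12 I$, so that the difference is $X=\frac12 I\bullet P-\frac12 I\bullet Q$.
Apply four probes in turn: the projection of $q$ onto $|0\rangle$, the input $c?q$, the silent measurement step, and the output $d!1$.
The result has trace $0-\frac14$, hence $X$ is not null.

The corresponding observer measures $q$ and continues only if it finds $|0\rangle$.
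It sends $q$ on $c$, receives a number on $d$, and continues only if that number is $1$.
The scheduler discards the branches in which the observer cannot continue.
The surviving mass is $0$ for $P$ and $\frac14$ for $Q$.
\end{example}

\section{Background}\label{sec:back}

\subsection{Probability Distributions}

A \emph{distribution} $\Delta$ is a finitely supported function with non-negative values whose sum, the \emph{mass} $|\Delta|$, is at most one.
We write it as a formal sum $\sum_i p_i\bullet z_i$, and we write $0$ for the empty distribution.

\subsection{Density Operators and Superoperators}

We follow~\cite{nc}.
Fix a finite set $\Sigma$ of qubit names, the \emph{register}.
For $A\subseteq\Sigma$, let $\co A=\Sigma\setminus A$, let $\hilb_A$ be the Hilbert space of the qubits in $A$ (with $\hilb_\emptyset=\mathbb C$), and let $\tr_A$ be the partial trace over them.
A \emph{density operator} is a positive operator of trace at most one.

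A \emph{superoperator on $A$} is a map $\E(H)=\sum_{j=1}^n K_jHK_j^\dagger$, where the Kraus operators $K_j$ act on $\hilb_A$ and $I-\sum_jK_j^\dagger K_j$ is positive.
It is \emph{trace-preserving} if this difference is zero.
A \emph{measurement} is a finite family $\M=(M_0,M_1,\dots)$ with $\sum_mM_m^\dagger M_m=I$.
Both are extended to larger sets of qubits by tensoring with the identity.
Superoperators on disjoint sets commute, and $\tr_A\E(H)=\E(\tr_AH)$ when $\E$ acts on $\co A$.

\section{Quantum Process Calculus and Behavioural Equivalences}\label{sec:calc}

The definitions in this section come from~\cite{source}.
Fixing the register loses no generality: bisimilar systems are required to share it, and neither transitions nor contexts change it.

\subsection{Syntax and Type System}

Let $r,t$ range over an infinite set of \emph{tags}.
\emph{Schedulers} $s$, processes $P$ and expressions $e$ are given by
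\begin{align*}
  s &\Coloneqq t \mid (r,t)\\
  P &\Coloneqq \nil_{\tilde e} \mid s\tg\tau.P \mid t\tg c?x.P \mid t\tg c!e.P
       \mid t\tg\E(\tilde e).P \mid t\tg\M(\tilde e\rhd x).P\\
    &\quad\mid \ite{e}{P}{P} \mid P+P \mid P\parallel P \mid P\setminus c\\
  e &\Coloneqq x \mid v \mid \neg e \mid e\lor e \mid e\le e \mid e=e .
\end{align*}
Here $\tilde e$ is a possibly empty tuple, $\E$ is trace-preserving, and a measurement binds its outcome to $x$.
A value $v$ is a boolean, a natural number or a qubit name $q$; variables and channels are sorted accordingly.
Equality on qubits compares their names.
Bound variables are always taken fresh.

The type $\Sigma_P$ of a process is the set of qubit names and qubit variables that it \emph{owns}.
It is computed as follows, and $P$ is well typed when all the stated conditions hold.
\begin{itemize}
  \item $\nil_{\tilde e}$ owns the entries of $\tilde e$, which must be distinct. We write $\nil_A$ when $\tilde e$ enumerates $A$.
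  \item On a quantum channel, $t\tg c!e.P$ owns the disjoint union $\Sigma_P\uplus\{e\}$, while $t\tg c?x.P$ owns $\Sigma_P\setminus\{x\}$ and requires $x\in\Sigma_P$.
  \item The other prefixes and restriction leave the type unchanged. The arguments of $\E$ and $\M$ must be distinct and owned.
  \item A sum or a conditional has the type of its two branches, which must agree. The guard may mention any qubit name.
  \item $P\parallel Q$ owns the disjoint union $\Sigma_P\uplus\Sigma_Q$.
\end{itemize}
The semantics concerns closed, well-typed processes with $\Sigma_P\subseteq\Sigma$.

\subsection{Operational Semantics}

There are two semantics.
The \emph{probabilistic} one acts on distributions $\Delta,\Theta$ of \emph{configurations} $\conf{\rho,P}$, where $\rho$ is a density operator of trace one on $\hilb_\Sigma$.
The \emph{density} one acts on \emph{quantum distributions} $\qd,\qt$.
These are finitely supported functions from processes to density operators on $\hilb_\Sigma$, with total trace at most one, and we write them $\sum_i\rho_i\bullet P_i$.
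A distribution of either kind has \emph{type} $A$ if all its processes own $A$.
Only distributions that have a type are considered; $0$ has every type.
The operations $D\parallel Q$, $Q\parallel D$ and $D\setminus c$ act on each process of a distribution $D$.

Figure~\ref{fig:rules} gives both sets of rules at once, with the convention
\[
  [\rho,P]=
  \begin{cases}
    \tr(\rho)\bullet\conf{\rho/\tr(\rho),P} & \text{in the probabilistic semantics},\\
    \rho\bullet P & \text{in the density semantics},
  \end{cases}
\]
and $[0,P]=0$.
The source of a transition is called a \emph{point}; it has $\tr(\rho)=1$ in the first reading and $\rho\ne0$ in the second.
An action $\mu$ is $\tau$, $c!v$ or $c?v$, with $v$ of the sort of $c$.
A \emph{move} is a pair $a=(s,\mu)$, and it is \emph{silent} if $\mu=\tau$.

\begin{figure}[t]
\begin{mathpar}
  \inferrule[Tau]{ }{[\rho,s\tg\tau.P]\go{\tau}{s}[\rho,P]}
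  \and
  \inferrule[Sop]{ }{[\rho,t\tg\E(\tilde q).P]\go{\tau}{t}[\E(\rho),P]}
  \and
  \inferrule[Meas]{ }{[\rho,t\tg\M(\tilde q\rhd x).P]\go{\tau}{t}
     {\textstyle\sum_m}[M_m\rho M_m^\dagger,P\{m/x\}]}
  \and
  \inferrule[Send]{e\Downarrow v}{[\rho,t\tg c!e.P]\go{c!v}{t}[\rho,P]}
  \and
  \inferrule[Recv]{v\text{ classical or }v\in\Sigma\setminus\Sigma_P}
     {[\rho,t\tg c?x.P]\go{c?v}{t}[\rho,P\{v/x\}]}
  \and
  \inferrule[Ite]{e\Downarrow\mathit{true}\\ {[\rho,P]\go{\mu}{s}D}}
     {[\rho,\ite{e}{P}{Q}]\go{\mu}{s}D}
  \and
  \inferrule[Sum]{{[\rho,P]\go{\mu}{s}D}}{[\rho,P+Q]\go{\mu}{s}D}
  \and
  \inferrule[Restr]{{[\rho,P]\go{\mu}{s}D}\\ \mu\text{ is not on }c}
     {[\rho,P\setminus c]\go{\mu}{s}D\setminus c}
  \and
  \inferrule[Par]{{[\rho,P]\go{\mu}{s}D}\\ \mu\text{ is not an input of a qubit in }\Sigma_Q}
     {[\rho,P\parallel Q]\go{\mu}{s}D\parallel Q}
  \and
  \inferrule[Synch]{{[\rho,P]\go{\nu^\perp}{r}[\rho,P']}\\ {[\rho,Q]\go{\nu}{t}[\rho,Q']}}
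     {[\rho,P\parallel Q]\go{\tau}{(r,t)}[\rho,P'\parallel Q']}
\end{mathpar}
\caption{Rules of the two semantics.
The symmetric versions of \textsc{Ite}, \textsc{Sum} and \textsc{Par} are omitted.
The operators in \textsc{Sop} and \textsc{Meas} act on $\tilde q$, and $e\Downarrow v$ means that $e$ evaluates to $v$.
In \textsc{Synch}, $\nu\ne\tau$, with $(c!v)^\perp=c?v$ and $(c?v)^\perp=c!v$.}
\label{fig:rules}
\end{figure}

Transitions are lifted to distributions one move at a time.
A point that has no $a$-transition is sent to $0$.
A distribution takes an \emph{$a$-step} by being split into points (with scalar coefficients, in the probabilistic case) and replacing each point by an $a$-successor.

No rule inspects the quantum state, and no rule acts on qubits that the process does not own.
The next lemma records this; the induction that proves it is in Appendix~\ref{app:sem}.

\begin{lemma}[Schemas]\label{lem:schema}
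Let $P$ own $A$.
Every transition of $P$ derived from Figure~\ref{fig:rules} is an instance of a \emph{schema}
\[
  [\rho,P]\go{\mu}{s}\sum\nolimits_i[\E_i(\rho),P_i]
\]
that holds at every point $[\rho,P]$ of both semantics, where the $\E_i$ are finitely many superoperators on $A$.
Moreover:
\begin{enumerate}
  \item[(a)] the tags of $s$ and of the $P_i$ occur in $P$;
  \item[(b)] if $\mu\ne\tau$, then $s$ is a single tag and the target has the form $[\rho,P']$, in which case we write $P\go{\mu}{s}P'$;
  \item[(c)] if $\mu=c!q$, then $q\in A$ and $P'$ owns $A\setminus\{q\}$; if $\mu=c?q$, then $q\in\co A$ and $P'$ owns $A\cup\{q\}$; otherwise every $P_i$ owns $A$.
\end{enumerate}
\end{lemma}

As in~\cite{source}, the scheduler is required to resolve every choice except that of a received value.

\begin{definition}[Deterministic Process]
A process is \emph{deterministic} if the following holds for it and for all its derivatives, in every quantum state:
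two probabilistic transitions with the same scheduler either coincide, or are inputs of different values on the same channel.
\end{definition}

\begin{assumption}\label{ass:det}
The processes in distributions and in contexts are deterministic.
\end{assumption}

Our presentation makes explicit four conventions on which~\cite{source} relies.
Determinism covers derivatives and pairs of tags.
The rule that sends a blocked system to $0$ applies to points.
A process cannot receive a qubit it already owns, in either semantics, as well-typedness demands.
Finally, \textsc{Restr} keeps the restriction in its target, as it does in~\cite{aplas} and in the examples of~\cite{source}; this last point matters only for Corollary~\ref{cor:ground}.

\subsection{Saturated and Labelled Bisimilarity}

A process $R$ is \emph{compatible} with a distribution of type $A$ if $\Sigma_R\subseteq\co A$ and no tag of $R$ occurs in the distribution.
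The compatible \emph{contexts} are the empty one, $C[\Delta]=\Delta$, and those of the form $C[\Delta]=\Delta\parallel R$ with $R$ compatible.

\begin{definition}[Scheduled Saturated Bisimilarity]\label{def:sat}
The relation $\sats$ is the largest symmetric relation on distributions of configurations such that, whenever $\Delta\sats\Theta$:
\begin{itemize}
  \item $\Delta$ and $\Theta$ have a common type and the same mass;
  \item for every context $C$ compatible with both and every silent move $a$, each $a$-step from $C[\Delta]$ to $\Delta'$ is matched by an $a$-step from $C[\Theta]$ to some $\Theta'$ with $\Delta'\sats\Theta'$.
\end{itemize}
\end{definition}

The \emph{environment} of a quantum distribution of type $A$ is $\env(\qd)=\tr_A\sum_P\qd(P)$.

\begin{definition}[Labelled Scheduled Bisimilarity]\label{def:lab}
The relation $\labs$ is the largest symmetric relation on quantum distributions such that, whenever $\qd\labs\qt$:
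\begin{itemize}
  \item $\qd$ and $\qt$ have a common type $A$ and the same environment;
  \item for every move $a$, each $a$-step from $\qd$ to $\qd'$ is matched by an $a$-step from $\qt$ to some $\qt'$ with $\qd'\labs\qt'$;
  \item $\E(\qd)\labs\E(\qt)$ for every superoperator $\E$ on $\co A$, applied to each weight.
\end{itemize}
\emph{Ground bisimilarity} $\grds$ is defined in the same way without the last clause.
\end{definition}

\section{Full Abstraction Through Null Vectors}\label{sec:main}

We first extend the density semantics to differences of distributions.
We then translate contexts into words and words into contexts, and derive the theorem.

\subsection{Linear Semantics}

A \emph{vector} of type $A$ is a finitely supported function $X=\sum_jH_j\bullet P_j$ from deterministic processes owning $A$ to Hermitian operators on $\hilb_\Sigma$.
Vectors of a given type form a real vector space.
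We put $\tr X=\sum_j\tr H_j$, and we define $\env(X)$, $X\parallel R$ and compatibility as for quantum distributions.
Distributions of configurations are mapped to quantum distributions by
\[
  \alpha\Big(\sum\nolimits_ip_i\bullet\conf{\rho_i,P_i}\Big)=\sum\nolimits_i(p_i\rho_i)\bullet P_i .
\]

\begin{proposition}\label{prop:linear}
For every move $a$, a distribution $D$ of either kind has exactly one $a$-successor, written $D\cdot a$.
The map $\qd\mapsto\qd\cdot a$ extends linearly to vectors by
\[
  (H\bullet P)\cdot a=\sum\nolimits_i\E_i(H)\bullet P_i ,
\]
where $(\E_i,P_i)_i$ is any schema of $P$ for $a$, and the sum is empty if there is none.
Furthermore,
\begin{equation}\label{eq:alpha}
  \alpha(\Delta\cdot a)=\alpha(\Delta)\cdot a,\qquad
  \alpha(\Delta\parallel R)=\alpha(\Delta)\parallel R,\qquad
  \tr\alpha(\Delta)=|\Delta| .
\end{equation}
\end{proposition}
\begin{proof}
The map $\alpha$ preserves weighted sums and takes the probabilistic reading of $[\rho,P]$ to its density reading.
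By determinism, two schemas of $P$ for $a$ have the same probabilistic target at every $\rho$ of trace one.
Applying $\alpha$, they give the same value of $\sum_i\E_i(H)\bullet P_i$ at each such $H=\rho$, hence at every Hermitian $H$ by linearity.
So each point has exactly one successor, and by linearity the successor of a distribution does not depend on how it is split into points.
The identities~\eqref{eq:alpha} hold on points, hence on their weighted sums.
\end{proof}

A superoperator $\E$, given together with the set $F$ on which it acts, also defines a linear map on vectors:
we let $(H\bullet P)\cdot\E$ be $\E(H)\bullet P$ if $F\cap\Sigma_P=\emptyset$, and $0$ otherwise.

\begin{definition}[Null Vector]
A \emph{probe} is a move or a superoperator.
For a finite word $w$ of probes, $X\cdot w$ is the result of applying them from left to right.
A vector $X$ is \emph{null} if $\tr(X\cdot w)=0$ for every word $w$, including the empty one.
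\end{definition}

By Lemma~\ref{lem:schema}(c), a probe takes vectors of a common type to vectors of a common type.
The null vectors of a given type form a subspace, and probes take null vectors to null vectors.

\subsection{From Contexts to Words}

A compatible context shares no tag with the system, so the scheduler determines which of the two acts.

\begin{lemma}[Expansion]\label{lem:exp}
Let $X$ have type $A$ and let $R$ be compatible with $X$.
The processes of $X\parallel R$ are deterministic.
If $a=(s,\mu)$ is not an input of a qubit in $A\cup\Sigma_R$, then $(X\parallel R)\cdot a$ equals
\begin{align}
  &(X\cdot a)\parallel R
    &&\text{if no tag of $s$ occurs in $R$,}\label{eq:left}\\
  &\sum\nolimits_i(X\cdot\E_i)\parallel R_i
    &&\text{if all tags of $s$ occur in $R$,}\label{eq:right}\\
  &\sum\nolimits_{R\go{\nu}{t}R'}\big(X\cdot(r,\nu^\perp)\big)\parallel R'
    &&\text{if $a=((r,t),\tau)$, and $t$ occurs in $R$ but $r$ does not.}\label{eq:sync}
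\end{align}
In~\eqref{eq:right}, $(\E_i,R_i)_i$ is a schema of $R$ for $a$, or the empty family if there is none.
In~\eqref{eq:sync}, $\nu$ ranges over inputs and outputs, and finitely many terms are non-zero.
All other moves send $X\parallel R$ to $0$.
\end{lemma}
\begin{proof}
The formulas are linear in $X$, so let $X=H\bullet P$, where $P$ and $R$ share no tag.
By Lemma~\ref{lem:schema}(a), the only rule that can apply to $P\parallel R$ is the left \textsc{Par} in case~\eqref{eq:left}, the right \textsc{Par} in case~\eqref{eq:right}, and \textsc{Synch} in case~\eqref{eq:sync}.
For the other moves, (a)--(c) leave no applicable rule.

The side conditions of \textsc{Par} hold by the hypothesis on $a$.
This gives~\eqref{eq:left}, and also~\eqref{eq:right}, since the $\E_i$ act on $\Sigma_R\subseteq\co A$.
In a synchronization one party performs an output, and by determinism it has no other action under that tag.
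So at most one $\nu$ satisfies both premises of \textsc{Synch}, and it determines both targets.
This gives~\eqref{eq:sync}.

Thus, under a fixed scheduler, the transitions of $P\parallel R$ all come from $P$, or all come from $R$, or there is at most one.
Their targets are again parallel compositions of deterministic processes with no common tag.
Hence $P\parallel R$ is deterministic.
\end{proof}

\begin{corollary}\label{cor:par}
If $X$ is null and $R$ is compatible with $X$, then $X\parallel R$ is null.
\end{corollary}
\begin{proof}
We show $\tr((X\parallel R)\cdot w)=0$ for all such $X$ and $R$, by induction on $w$.
For the empty word, $\tr(X\parallel R)=\tr X=0$.
Let $w=pw'$.
Then $(X\parallel R)\cdot p$ is a finite sum of terms $(X\cdot p_i)\parallel R_i$, with each $p_i$ a probe.
For a move this is Lemma~\ref{lem:exp}, and a superoperator yields either $(X\cdot p)\parallel R$ or $0$.
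Each $X\cdot p_i$ is null, and $R_i$ is compatible with it by Lemma~\ref{lem:schema}(a) and~(c).
The induction hypothesis for $w'$ applies to every term.
\end{proof}

\subsection{From Words to Contexts}

Conversely, a context can carry out any word.
It holds all the qubits that the system does not own, and it needs only one tag.

\begin{lemma}[Testers]\label{lem:test}
Let $X$ have type $A$, let $X\cdot w\ne0$, and let $t$ be a tag that occurs in neither $X$ nor $w$.
There are a deterministic process $T$, owning $\co A$ and with no tag other than $t$, and a word $u$ of silent moves such that
\[
  \tr\big((X\parallel T)\cdot u\big)=\tr(X\cdot w).
\]
\end{lemma}
\begin{proof}
We use induction on $w$, and we write a silent move as its scheduler.
The processes that we build contain neither $+$ nor $\parallel$, so they are deterministic.
For the empty word, take $T=\nil_{\co A}$ and $u$ empty.
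For $w=pw'$, let $T'$ and $u'$ be given by the induction hypothesis for $X\cdot p$ and $w'$.
It suffices to find $T$ and a silent word $u_0$ with
\begin{equation}\label{eq:step}
  (X\parallel T)\cdot u_0=(X\cdot p)\parallel T',
\end{equation}
and to put $u=u_0u'$.
Define
\[
  \chk(e,S)=\ite{e}{t\tg\tau.S}{\nil_{\Sigma_S}} .
\]
By~\eqref{eq:right}, the move $t$ takes $Y\parallel\chk(e,S)$ to $Y\parallel S$ if $e$ is true, and to $0$ otherwise, provided $t$ does not occur in $Y$.
Since $X\cdot p\neq0$, Lemma~\ref{lem:schema}(b) and~(c) leave four cases.
In each of them $x$ is fresh and $T$ owns $\co A$.
\begin{description}
  \item[Silent move.]
  Take $T=T'$ and $u_0=p$. Then~\eqref{eq:step} is~\eqref{eq:left}.

  \item[Input $p=(r,c?v)$.]
  If $v$ is a qubit, then $v\in\co A$ and $T'$ owns $\co A\setminus\{v\}$.
  Take $T=t\tg c!v.T'$ and $u_0=(r,t)$. Then~\eqref{eq:step} is~\eqref{eq:sync}.

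  \item[Output $p=(r,c!v)$.]
  If $v$ is classical, let $S=T'$.
  If $v$ is a qubit, then $v\in A$ and $T'$ owns $\co A\cup\{v\}$; let $S$ be $T'$ with $v$ replaced by $x$, so that $S$ owns $\co A\cup\{x\}$.
  In both cases $S\{v/x\}=T'$.
  Take $T=t\tg c?x.\chk(x=v,S)$ and $u_0=(r,t)\,t$.
  By~\eqref{eq:sync}, the first move yields
  \[
    \sum\nolimits_{v'}\big(X\cdot(r,c!v')\big)\parallel\chk(v'=v,S\{v'/x\}),
  \]
  where $v'$ ranges over the values that $T$ can receive, which include $v$.
  The second move keeps only the term $v'=v$, giving~\eqref{eq:step}.

  \item[Superoperator $p=\E$ on $F\subseteq\co A$.]
  Complete the Kraus operators $M_1,\dots,M_n$ of $\E$ to a measurement $\M$ by adding $M_0=(I-\sum_{m\ge1}M_m^\dagger M_m)^{1/2}$.
  With $\tilde q$ enumerating $F$, take $T=t\tg\M(\tilde q\rhd x).\chk(1\le x,T')$ and $u_0=t\,t$.
  By~\eqref{eq:right}, the first move yields
  \[
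    \sum\nolimits_{m=0}^n(M_mXM_m^\dagger)\parallel\chk(1\le m,T'),
  \]
  where $M_m$ acts on each weight of $X$.
  The second move leaves $\sum_{m\ge1}(M_mXM_m^\dagger)\parallel T'=(X\cdot\E)\parallel T'$.\qedhere
\end{description}
\end{proof}

\subsection{Coincidence of the Bisimilarities}

\begin{theorem}[Full Abstraction]\label{thm:main}
For distributions of configurations $\Delta$ and $\Theta$ of a common type, the following are equivalent:
\[
  (i)\ \ \Delta\sats\Theta;\qquad
  (ii)\ \ \alpha(\Delta)-\alpha(\Theta)\text{ is null};\qquad
  (iii)\ \ \alpha(\Delta)\labs\alpha(\Theta).
\]
In particular, for any two configurations, $1\bullet\conf{\rho,P}\sats1\bullet\conf{\sigma,Q}$ if and only if $\rho\bullet P\labs\sigma\bullet Q$.
\end{theorem}
\begin{proof}
Let $X=\alpha(\Delta)-\alpha(\Theta)$.
By Proposition~\ref{prop:linear}, matching $a$-steps just means that the two $a$-successors are related.

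$(i)\Rightarrow(ii)$.
Let $w$ be a word with $X\cdot w\ne0$.
Choose a tag $t$ outside $\Delta$, $\Theta$ and $w$, and take $T$ and $u$ from Lemma~\ref{lem:test}.
The distributions $(\Delta\parallel T)\cdot u$ and $(\Theta\parallel T)\cdot u$ have the same mass.
If $u$ is empty, this is $|\Delta|=|\Theta|$.
Otherwise they are bisimilar, by Definition~\ref{def:sat} with the context given by $T$ for the first move and the empty context for the others.
By~\eqref{eq:alpha},
\[
  \tr(X\cdot w)=\tr\big((X\parallel T)\cdot u\big)
  =|(\Delta\parallel T)\cdot u|-|(\Theta\parallel T)\cdot u|=0 .
\]

$(ii)\Rightarrow(i)$.
We check that the pairs satisfying $(ii)$ meet the conditions of Definition~\ref{def:sat}.
The masses agree because $\tr X=0$.
Let $C$ be compatible with $\Delta$ and $\Theta$, hence with $X$, and let $a$ be a silent move.
The successors $C[\Delta]\cdot a$ and $C[\Theta]\cdot a$ have a common type.
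By~\eqref{eq:alpha}, their images under $\alpha$ differ by $C[X]\cdot a$, which is null by Corollary~\ref{cor:par}.

$(iii)\Rightarrow(ii)$.
A probe takes a pair in $\labs$ to a pair in $\labs$ or to $(0,0)$.
Related distributions have the same environment, hence the same trace.
So $\tr(X\cdot w)=0$ for every $w$.

$(ii)\Rightarrow(iii)$.
Consider the pairs of quantum distributions that have a common type $A$ and a null difference $Y$.
This relation is symmetric and closed under probes, which gives the last two clauses of Definition~\ref{def:lab}.
For a unit vector $|\psi\rangle\in\hilb_{\co A}$, let $\E_\psi$ be the superoperator on $\co A$ with the single Kraus operator $\proj{\psi}$.
Then
\[
  \langle\psi|\env(Y)|\psi\rangle=\tr(Y\cdot\E_\psi)=0 .
\]
As $|\psi\rangle$ is arbitrary, the Hermitian operator $\env(Y)$ is zero, so the environments agree.

The last claim is the case of point distributions.
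If the two configurations differ in type or register, both of its sides are false by definition.
\end{proof}

The structural properties of $\sats$ that precede full abstraction in~\cite{source} now follow from it.

\begin{corollary}\label{cor:mix}
The relation $\sats$ is preserved by compatible contexts and by weighted sums of pairs of a common type, whenever these sums are distributions.
Moreover, $\sum_ip_i\rho_i=\sum_jp'_j\sigma_j$ implies $\sum_ip_i\bullet\conf{\rho_i,P}\sats\sum_jp'_j\bullet\conf{\sigma_j,P}$.
\end{corollary}
\begin{proof}
Null vectors are closed under compatible contexts and linear combinations, and the zero vector is null.
\end{proof}

A process is \emph{input-restricted} if each of its input prefixes on a quantum channel $c$ lies in the scope of a restriction on $c$.
For such processes the superoperators in a word can be postponed to its end, which gives the remaining characterization of~\cite{source}.
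The proof is in Appendix~\ref{app:ground}.

\begin{corollary}\label{cor:ground}
If $P$ and $Q$ are input-restricted, then $1\bullet\conf{\rho,P}\sats1\bullet\conf{\sigma,Q}$ if and only if $\rho\bullet P\grds\sigma\bullet Q$.
\end{corollary}

\section{Related Works}\label{sec:rel}

We consider earlier work on the theorem itself, and then on the two methods that the proof combines.

\subsection{Full Abstraction for Quantum Processes}

Deng and Feng~\cite{dengfeng} match a labelled bisimilarity with a contextual equivalence for qCCS, without schedulers.
The calculus lqCCS originates in~\cite{popl}.
Tags and schedulers in the style of~\cite{cp,cnp} were added in~\cite{aplas}, which equates saturated and labelled bisimilarity on probability distributions.
The density semantics, and the form of determinism that allows different inputs under one tag, were introduced in~\cite{source}.
To our knowledge, that paper contains the only earlier proof of the theorem in this form.

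Our proof shares several ingredients with that one.
The map $\alpha$ and the state-independent description of transitions appear there.
Lemma~\ref{lem:exp} condenses its case analyses of parallel composition into linear identities, in which a blocked system is simply a zero term.
The comparison of a received value and the completion of Kraus operators to a measurement, both used in Lemma~\ref{lem:test}, are adapted from its distinguishing contexts.

The savings come from three changes.
First, \cite{source} simulates one labelled step at a time, and must then remove what is left of the context in order to continue coinductively.
This requires a cancellation lemma for pending qubit outputs, which rests on invariance under tag renaming.
Our tester continues as the tester for the rest of the word, and only its final mass is read, so nothing is cancelled or renamed.
Second, we run the tester on vectors, where measurement branches with the same continuation merge by addition.
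In~\cite{source} they are merged by the theorem on equivalent mixtures, which must therefore be proved beforehand.
Third, the sums produced by a context are handled by linearity of the trace, so no up-to technique has to be validated.
Since both bisimilarities are compared with the same condition on vectors, neither an intermediate bisimilarity nor a translation back to configurations is needed.

Corollary~\ref{cor:ground} uses the same commutation argument as~\cite{source}.
For processes without quantum input, this argument already occurs in~\cite{fdjy}.

\subsection{Linear and Testing Characterizations}

Boreale~\cite{boreale} represents bisimulations of weighted automata as invariant subspaces, and identifies the largest one with weighted language equivalence; see also~\cite{bbbrs}.
The equivalence of $(ii)$ and $(iii)$ in Theorem~\ref{thm:main} is an instance of this idea.
Related descriptions of bisimilarity on probability distributions are given in~\cite{dhr,hkk}.

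Expansion laws go back to CCS~\cite{milner}, and turning a trace into an observer is a basic method of testing theory~\cite{dnh}.
Deng and Zhang~\cite{dengzhang} characterize equivalence in linear contexts by traces.
Deng, Feng and Dal Lago~\cite{dfd} obtain completeness of a distribution-based bisimilarity for a quantum $\lambda$-calculus through a testing characterization.
The related-work section of~\cite{source} also reports preliminary trace and testing equivalences for lqCCS; its full abstraction proof does not use them, and neither do we.

\section{Conclusion}\label{sec:conc}

We proved that the saturated and the labelled bisimilarity of lqCCS both hold exactly when the difference of the two systems is null.
The proof covers the whole calculus of~\cite{source}, including unrestricted quantum input and entanglement with the environment, under the same assumption of determinism.
It also turns any word that separates two systems into a distinguishing context that is sequential and uses one tag.

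\paragraph*{Future Work}
The quantity $\tr(X\cdot w)$ is linear in each superoperator of $w$, which suggests checking $\labs$ on finite spanning sets of superoperators.
An algorithm would also need exact arithmetic and a treatment of inputs over infinite domains, which we have not addressed.
It would also be useful to know whether the argument extends to schedulers that branch on classical information.

\begin{thebibliography}{99}

\bibitem{bbbrs}
F.~Bonchi, M.~Bonsangue, M.~Boreale, J.~Rutten, and A.~Silva.
A coalgebraic perspective on linear weighted automata.
\emph{Information and Computation} 211, 2012.

\bibitem{boreale}
M.~Boreale.
Weighted bisimulation in linear algebraic form.
In \emph{CONCUR}, 2009.

\bibitem{aplas}
L.~Ceragioli, F.~Gadducci, G.~Lomurno, and G.~Tedeschi.
Quantum bisimilarity is a congruence under physically admissible schedulers.
In \emph{APLAS}, 2024. arXiv:2408.15087.

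\bibitem{popl}
L.~Ceragioli, F.~Gadducci, G.~Lomurno, and G.~Tedeschi.
Quantum bisimilarity via barbs and contexts: curbing the power of non-deterministic observers.
\emph{Proceedings of the ACM on Programming Languages} 8 (POPL), 2024.

\bibitem{source}
L.~Ceragioli, F.~Gadducci, G.~Lomurno, and G.~Tedeschi.
Verification of quantum protocols adopting physically admissible schedulers.
arXiv:2604.23756, 2026.

\bibitem{cnp}
K.~Chatzikokolakis, G.~Norman, and D.~Parker.
Bisimulation for demonic schedulers.
In \emph{FoSSaCS}, 2009.

\bibitem{cp}
K.~Chatzikokolakis and C.~Palamidessi.
Making random choices invisible to the scheduler.
In \emph{CONCUR}, 2007.

\bibitem{dnh}
R.~De~Nicola and M.~Hennessy.
Testing equivalences for processes.
\emph{Theoretical Computer Science} 34, 1984.

\bibitem{dengfeng}
Y.~Deng and Y.~Feng.
Open bisimulation for quantum processes.
In \emph{IFIP TCS}, 2012.

\bibitem{dfd}
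Y.~Deng, Y.~Feng, and U.~Dal~Lago.
On coinduction and quantum lambda calculi.
In \emph{CONCUR}, 2015.

\bibitem{dengzhang}
Y.~Deng and Y.~Zhang.
Program equivalence in linear contexts.
arXiv:1106.2872, 2011.

\bibitem{dhr}
L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
Equivalence of labeled Markov chains.
\emph{International Journal of Foundations of Computer Science} 19(3), 2008.

\bibitem{fdjy}
Y.~Feng, R.~Duan, Z.~Ji, and M.~Ying.
Probabilistic bisimulations for quantum processes.
\emph{Information and Computation} 205(11), 2007.

\bibitem{hkk}
H.~Hermanns, J.~Kr\v{c}\'al, and J.~K\v{r}et\'insk\'y.
Probabilistic bisimulation: naturally on distributions.
In \emph{CONCUR}, 2014. arXiv:1404.5084.

\bibitem{milner}
R.~Milner.
\emph{Communication and Concurrency}.
Prentice Hall, 1989.

\bibitem{nc}
M.~A. Nielsen and I.~L. Chuang.
\emph{Quantum Computation and Quantum Information}.
Cambridge University Press, 2010.

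\end{thebibliography}

\appendix

\section{Proofs about Types and Transitions}\label{app:sem}

Substituting a classical value for a classical variable does not affect ownership.
Suppose that $P$ owns $A\uplus\{e\}$, and that $e'\notin A$ is a qubit name or a fresh qubit variable.
Then $P\{e'/e\}$ owns $A\uplus\{e'\}$.
Indeed, the subterms of $P$ own only elements of $A\uplus\{e\}$ and bound variables; the replacement is injective on these, and the typing clauses are invariant under injective renaming.
This also justifies the type of $S$ in Lemma~\ref{lem:test}.

\begin{proof}[Proof of Lemma~\ref{lem:schema}]
We use induction on the derivation, noting that no side condition depends on $\rho$ or on the choice of semantics.
\begin{description}
  \item[Prefixes.]
  Each of the five rules is already a schema.
  Its superoperators are the identity, $\E$, or the maps $H\mapsto M_mHM_m^\dagger$, and they act on $A$ by typing.
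  Properties (a) and (b) can be read from the rules.
  Property (c) follows from the typing of prefixes, the side condition of \textsc{Recv}, and the substitution facts above.

  \item[\textsc{Ite}, \textsc{Sum}, \textsc{Restr}.]
  Keep the schema of the premise, adding the restriction to its processes in the last case.
  These constructs do not change ownership.

  \item[\textsc{Par}.]
  Keep the superoperators of the premise, and put each of its processes in parallel with the idle component.
  A received qubit is owned by neither component, by the induction hypothesis and the side condition.
  So the owned sets stay disjoint and (c) holds, while (a) and (b) are inherited.

  \item[\textsc{Synch}.]
  By (b), both premises hold in every state and leave it unchanged, so the same is true of the conclusion.
  By (c), a communicated qubit leaves the type of the sender and enters that of the receiver.
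  The two types therefore stay disjoint, with the same union.
  Property (a) is inherited, and (b) is vacuous.\qedhere
\end{description}
\end{proof}

\section{Proofs about Ground Bisimilarity}\label{app:ground}

\begin{proof}[Proof of Corollary~\ref{cor:ground}]
Let $\fc(P)$ be the set of quantum channels $c$ on which $P$ has an input prefix outside every restriction on $c$.
By induction on the rules, a transition $c?q$ of $P$ requires $c\in\fc(P)$, and every process $P'$ in the target of a transition has $\fc(P')\subseteq\fc(P)$.
Hence input-restricted processes and their derivatives have no transition that inputs a qubit.

Since ${\labs}\subseteq{\grds}$, by Theorem~\ref{thm:main} it suffices to show that $\rho\bullet P\grds\sigma\bullet Q$ makes $X=\rho\bullet P-\sigma\bullet Q$ null.
Ground bisimilarity gives $\env(X\cdot u)=0$ for every word $u$ of moves.
Let $w$ be a word of probes with $X\cdot w\ne0$.
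It contains no input of a qubit, so the owned set can only shrink along it.
Each superoperator in $w$ thus acts on qubits that are not owned then or later.
By Lemma~\ref{lem:schema}, later moves act only on owned qubits, so they commute with it.
Therefore $X\cdot w=(X\cdot u)\cdot\E$, where $u$ lists the moves of $w$ and $\E$ is the composite of its superoperators.
Since $\E$ acts on the environment of $X\cdot u$, we conclude that $\tr(X\cdot w)=\tr\E(\env(X\cdot u))=0$.
\end{proof}

\end{document}
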